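\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\title{Absence of Dynamical Localization for Kicked Atoms in Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Fk}{{\mathfrak F}}
\newcommand{\Es}{{\mathsf E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ty}{type}

\begin{document}
\maketitle

\begin{abstract}
The $\epsilon$-classical theory of quantum accelerator modes describes kicked
atoms in gravity near a resonance and over finite times. Here the long-time
dynamics is analysed with no small parameter. We assume only that the kick
strength is not zero and that the gravitational phase $\tau\eta$ is
incommensurate to $2\pi$. We prove that no wave packet keeps a bounded momentum
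width around a uniformly accelerating center, unless the acceleration is given
by the accelerator mode formula for some resonance. Zero is not such a value.
Hence there is no dynamical localization in the falling frame: the time-averaged
kinetic energy diverges for every kicking period, quasi-momentum and initial
state. The proof studies a Fermi sea of rotors at complex quasi-momentum.
\end{abstract}

\section{Introduction}

A strongly kicked classical rotor absorbs energy diffusively. Its quantum
counterpart typically stops absorbing energy after a finite time. This effect,
dynamical localization, is a form of Anderson localization in momentum
\cite{KR}. Bourgain proved it for weak kicks and typical parameters
\cite{Bou}. Localization at all couplings was recently proved for the
nearest-neighbour version of the associated lattice model \cite{SW}. The known
exceptions are arithmetically special: the energy is unbounded at quantum
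resonances, and at periods extremely well approximated by resonant ones
\cite{res}.

The rotor is realized by cold atoms in a pulsed standing wave. When the wave is
vertical, gravity changes the picture, and small groups of atoms leave the
falling cloud with constant acceleration \cite{exp}. Fishman, Guarneri and
Rebuzzini \cite{FGR} explained these quantum accelerator modes by treating the
detuning $\epsilon$ from a main resonance as a Planck constant. The modes then
correspond to stable periodic orbits of a classical map, which fix their
accelerations. The theory was later extended to resonances of any order
\cite{GR}, and the decay of the modes by tunneling was studied in \cite{SFGR}.
These are asymptotic theories for small $\epsilon$.

Much less is known about long times. In the falling frame, gravity makes the
rotor dynamics quasi-periodic in time. Whether this destroys localization was
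left open in \cite{FGR}. That paper proves linear growth of the energy when the
period is exactly at a main resonance, for almost every value of gravity. Later
exact results also concern resonant periods \cite{DR}. We know of none for
typical periods, which are the ones where the rotor localizes without gravity.

In this paper we treat all periods, all nonzero kick strengths, and all
incommensurate values of gravity. We prove a converse to the theory of
\cite{FGR,GR}: the accelerations given by their formula are the only ones around
which a wave packet could keep a bounded width. In particular no wave packet
keeps a bounded energy in the falling frame. No Diophantine condition is needed.

The model is recalled in Sect.~2 and the result is discussed in Sect.~3. The
proof is in the Appendix. It borrows several ideas from the theory of
quasi-periodic matrix cocycles. These are the degree of a unitary cocycle
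\cite{Kri}, the quantization of the slope of the Lyapunov exponent at complex
phase and its link with dominated splittings \cite{AJS}, and the identity of
that slope with the degree \cite{HPZ}. The passage from square integrable to
analytic conjugacies has a precedent in \cite{AK}. Those theorems are
finite-dimensional and do not apply here, since the rotor propagator is
unbounded at complex quasi-momentum. We remove this difficulty by second
quantization, and prove what we need directly.

\section{Rotor Dynamics in the Falling Frame}

\subsection{Propagators.}

We use the units of \cite{FGR}: $k$ is the kick strength, $\tau$ the kicking
period, and $\eta$ the momentum gained from gravity in one period. In the
falling frame the quasi-momentum $\beta\in[0,1)$ is conserved. A particle state
decomposes into rotor states $\Psi_\beta\in\ell^2(\Z)$, which evolve from kick
$t$ to kick $t+1$ by
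\begin{equation}\label{fall}
e^{-ik\cos\theta}\;e^{-i\frac{\tau}{2}(N+\beta+\eta t+\eta/2)^2}.
\end{equation}
Here $N$ is the angular momentum, $Ne_n=ne_n$, and $S=e^{i\theta}$ is the shift
$Se_n=e_{n+1}$. Put
$$
\kappa=-\frac{ik}{2},\quad K=e^{\kappa(S+S^{-1})},\quad G=e^{-i\tau N^2/2},\quad
\lambda=e^{-i\tau\eta},\quad \mu=e^{-i\tau},
$$
and, for $z$ on the unit circle $\T$,
\begin{equation}\label{coc}
U(z)=KGz^N,\qquad U_t(z)=U(\lambda^{t-1}z)\cdots U(\lambda z)U(z).
\end{equation}
Up to a phase factor, (\ref{fall}) is $U(\lambda^tz)$ with
$z=e^{-i\tau(\beta+\eta/2)}$. Two identities will be used repeatedly:
\begin{equation}\label{sym}
S^{-1}U(z)S=e^{-i\tau/2}z\,U(\mu z),\qquad U(e^{ib}z)=U(z)e^{ibN}.
\end{equation}

\subsection{Spread around a moving center.}

A packet with acceleration $v$ is centered at momentum $vt$ after $t$ kicks. The
least mean square spread around that center over $T$ kicks is
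\begin{equation}\label{spread}
\Dc_T(v)=\inf_{z\in\T,\ \|\psi\|=1}\;\frac1T\sum_{t=0}^{T-1}
\|(N-vt)\,U_t(z)\psi\|^2 .
\end{equation}
The quasi-momentum and the initial state may be optimized anew for each $T$.

\section{Long-Time Features of the Dynamics}

Throughout this section $k\ne0$ and $\tau\eta/2\pi$ is irrational.

\subsection{Accelerator Modes}

Near a main resonance, $\tau=2\pi l+\epsilon$, a mode of order $\mathfrak p$ and
jumping index $\mathfrak j$ has acceleration
$-\tau\eta/\epsilon+2\pi\mathfrak j/(\mathfrak p|\epsilon|)$ \cite{FGR}. Near a
higher resonance the acceleration again has the form $(2\pi r-\tau\eta)/\epsilon$
with $r$ rational \cite{GR}. Collecting all resonances, near or far, gives the
countable set
\begin{equation}\label{Aset}
\Ac=\left\{\frac{2\pi r-\tau\eta}{\tau-2\pi r'}\;:\;
r,r'\in{\mathbb Q},\ \ 2\pi r'\neq\tau\right\}.
\end{equation}
In the Appendix we prove that
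\begin{equation}\label{main}
\lim_{T\to\infty}\Dc_T(v)=+\infty\qquad\mbox{for every } v\notin\Ac .
\end{equation}
Thus, for $v\notin\Ac$ and any prescribed width, there is a finite time beyond
which no state can follow the center $vt$ within that width on average. This
holds whether or not an $\epsilon$-classical description is available.

\subsection{Absence of Localization}

Since $\tau\eta/2\pi$ is irrational, $0\notin\Ac$. So the time-averaged energy of
every $\beta$-rotor diverges, from every initial state. The kinetic energy of the
particle in the falling frame is
${\mathcal E}(t)=\frac12\int_0^1d\beta\,\|(N+\beta)\Psi_\beta(t)\|^2$. Using
$(n+\beta)^2\geq n^2/2-1$ we get
\begin{equation}\label{energy}
\frac1T\sum_{t=0}^{T-1}{\mathcal E}(t)\;\geq\;\frac14\Dc_T(0)-\frac12
\;\longrightarrow\;+\infty .
\end{equation}
The bound is the same for all normalized initial states, so it also holds for
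the incoherent mixtures used in experiments.

The mechanism is as follows. Gravity sweeps $z$ ergodically around the circle.
Because of this, one state of bounded energy would generate a complete basis of
localized states. Fill the lower half of that basis with fermions. The momentum
of excitations of a Fermi sea is nonnegative, so the many-fermion propagator
extends to a holomorphic contraction in $|z|<1$. Counting the zeros of its trace
shows that the localized states are analytic in $z$. Their momentum tails are
then at most $C^{|n|}/|n|!$, with $C$ independent of time. But a direct estimate
shows that after $t$ kicks this constant must be at least $|k|\sqrt t/2$.

\section{Concluding remarks.}

\noindent 1) The hypothesis on gravity cannot simply be dropped. If
$\tau\eta\in2\pi\Z$, then (\ref{coc}) is the ordinary kicked rotor, which can be
localized \cite{Bou}. Our result shows that an arbitrarily weak incommensurate
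field destroys this localization.

\noindent 2) The proof gives no rate of growth, so at the main resonances it does
not replace the linear law of \cite{FGR}. It concerns the second moment of
momentum. It does not show that the probability of every bounded momentum window
tends to zero.

\noindent 3) Nothing is claimed for $v\in\Ac$. The modes at those accelerations
are expected to decay by tunneling \cite{FGR,SFGR}, and we have not proved this.

\section{Appendix: Unbounded Spread in the presence of Gravity}

{\bf Theorem:} {\it Let $k\neq0$, and let $\tau,\eta$ be real numbers such that
$\tau\eta/2\pi$ is irrational. Then:

\noindent (I) $\Dc_T(v)\to+\infty$ as $T\to\infty$, for every real $v\notin\Ac$.

\noindent (II) The time-averaged kinetic energy in the falling frame tends to
$+\infty$, for each $\beta$-rotor and for the particle, uniformly in the
normalized initial state.}

\medskip\noindent
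{\bf Remarks:}

\noindent 1. The period $\tau$ may be resonant of any order, or nonresonant.

\noindent 2. Part (II) is the case $v=0$ of (I), combined with (\ref{energy}).

\medskip\noindent
{\it Proof:} Suppose that $v\notin\Ac$ and that $\Dc_T(v)$ is bounded along a
sequence $T\to\infty$. We derive a contradiction in four steps. Three lemmas are
proved at the end. The sign $\int$ denotes integration with respect to normalized
Haar measure, and $C$ denotes constants whose value is irrelevant.

\subsection{A basis of localized states.}

Let $\Xi$ be the closed subgroup of $\mathbb R$ generated by $1$ and $v$. Let
$\mathbb B$ be the compact group obtained from $\T\times\Xi$ by identifying
$(z,x)$ with $(\mu z,x-1)$. Its characters have the form
$z^ce^{-i(c\tau+2\pi d)x}$ with $c,d\in\Z$. Such a character equals $1$ at
$(\lambda,v)$ only if
$$
v(c\tau+2\pi d)+c\tau\eta\in2\pi\Z .
$$
If $c\ne0$, irrationality of $\tau\eta/2\pi$ forces $c\tau+2\pi d\neq0$, and then
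$v\in\Ac$. If $c=0$, the character equals $1$ at $x=1$ and $x=v$, so it is
trivial. Hence translation by $(\lambda,v)$ is uniquely ergodic on $\mathbb B$.

A {\it field} is a measurable operator-valued function on $\T\times\Xi$ with
$X(\mu z,x-1)=S^{-1}X(z,x)S$. An example is $N_x=N-x$. Let $\Xc$ be the Hilbert
space of fields with scalar product $\langle Y,X\rangle=\int_{\mathbb B}\tr Y^*X$.
By (\ref{sym}),
$$
(\Vc X)(z,x)=U(z)^*X(\lambda z,x+v)\,U(z)
$$
defines a unitary operator on $\Xc$. We call $X$ {\it invariant} if $\Vc X=X$.
The orthogonal projection $\Es$ onto invariant fields is the limit of the time
averages of $\Vc^t$. So it commutes with left and right multiplication by bounded
invariant fields.

Let $X,Y\in\Xc$ be invariant, and put $X_b(z,x)=X(e^{ib}z,x)$. The second identity
in (\ref{sym}) gives $\Vc X_b=e^{ibN}X_be^{-ibN}$. Since $\Vc$ is unitary,
\begin{equation}\label{vir}
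\langle Y,\;e^{ibN}X_be^{-ibN}-X_b\rangle=0 .
\end{equation}
If $[N,Y]\in\Xc$, move the conjugation onto $Y$, divide by $b$ and let $b\to0$.
This gives $\Es[N,Y]=0$, a form of the virial theorem.

Now choose $z$ and $\psi$, depending on $T$, for which the averages in
(\ref{spread}) stay bounded. Write $\psi_t=U_t(z)\psi$. On norm-continuous fields
of compact operators consider the positive functionals
$$
\ell_T(X)=\frac1T\sum_{t<T}\langle\psi_t,X(\lambda^tz,vt)\psi_t\rangle .
$$
Let $\ell$ be a weak limit point. Then $\ell(\Vc X)=\ell(X)$, and unique
ergodicity gives $|\ell(X)|\le\int\|X\|$. Therefore $\ell(X)=\int\tr\rho X$ for an
invariant field $\rho\geq0$ with $\tr\rho\le1$. Test $\ell$ on fields $f(N_x)$,
with $f$ continuous and compactly supported. This shows that
$\int\tr\rho N_x^2<\infty$ and, by Chebyshev's inequality, that $\rho\neq0$.

The eigenvalues of $\rho$ are constant by ergodicity. Its top eigenprojection $p$
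is thus invariant, has constant finite rank, and satisfies $N_xp\in\Xc$. The
invariant self-adjoint field $\Es(pN_xp)$ also has constant eigenvalues. Replace
$p$ by one of its eigenprojections inside the range of $p$. Then
$\Es(pN_xp)=\nu p$ for a real constant $\nu$. The virial theorem gives
$\Es(N_xp)=\Es(pN_x)$. Multiplying on the right by $p$ shows that both sides equal
$\nu p$.

For $s\in\Xi$ the field $p^s(z,x)=p(z,x+s)$ is invariant too, and
$\Es(N_xp^s)=\Es(p^sN_x)=(\nu+s)p^s$. Consequently
$$
(\nu+s)\,p^sp^{s'}=\Es(p^sN_xp^{s'})=(\nu+s')\,p^sp^{s'} ,
$$
and $p^sp^{s'}=0$ for $s\neq s'$. As $s\mapsto p^s$ is continuous in $\Xc$, this
excludes $\Xi=\mathbb R$. So $\Xi=D^{-1}\Z$ for an integer $D\ge1$, and
$\sum_{x\in\Xi}p(z,x)$ is a projection for a.e.\ $z$. By the definition of a
field, each diagonal entry of this projection has mean
$D\cdot\operatorname{rank}p$ over $z$. Hence $D=1$, the rank is $1$, and the
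projection is the identity. Thus $v\in\Z$, and $p_n(z)=p(z,n)$ satisfies
\begin{equation}\label{basis}
p_n(z)=S^np_0(\mu^nz)S^{-n},\quad \sum_np_n(z)=1,\quad
U(z)p_n(z)U(z)^*=p_{n+v}(\lambda z).
\end{equation}

The numbers $h_j=\int p_0(z)_{jj}$ form a probability distribution with mean $\nu$
and finite variance. Let $\Pi$ project onto the span of the $e_n$, $n\leq0$, and
put
$$
\gamma(z)=\sum_{n\leq0}p_n(z),\qquad
\iota(z)=\sum_{m>0}\gamma(z)_{mm}-\sum_{m\leq0}\bigl(1-\gamma(z)_{mm}\bigr).
$$
Since $\int\gamma_{mm}=\sum_{j\geq m}h_j$, both series in $\iota$ are integrable
and $\int\iota=\nu$. Adding the two series gives $\tr(\gamma-\Pi)^2$. So
$\gamma-\Pi$ is Hilbert--Schmidt a.e., and $\iota$ is an integer, the index of
the pair $(\gamma,\Pi)$ \cite{ASS}.

Conjugating $\gamma$ by $U(z)$ preserves this index. Indeed $Gz^N$ commutes with
$\Pi$, and scaling $k$ to zero joins $K$ to the identity through unitaries that
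commute with $\Pi$ modulo Hilbert--Schmidt operators. By (\ref{basis}),
$\iota(z)=\iota(\lambda z)+v$. Integration gives $v=0$, and then $\iota$ is the
constant $\nu\in\Z$. Relabelling the $p_n$, we arrange that
\begin{equation}\label{center}
v=0,\qquad \iota=0,\qquad \int\tr Np_n=n .
\end{equation}

\subsection{The Fermi sea.}

Let $\Fk$ be the charge zero sector of the fermionic Fock space with Fermi
projection $\Pi$. It has an orthonormal basis $|A\rangle$, where $A\subset\Z$ is
obtained from $A_0=\{n\leq0\}$ by moving finitely many particles. Define
$$
L|A\rangle=|A|\,|A\rangle,\qquad
|A|=\sum_{n\in A\setminus A_0}n-\sum_{n\in A_0\setminus A}n .
$$
Then $L\geq0$. Its eigenvalue $j$ has multiplicity equal to the number of
partitions of $j$, so the eigenvalue $0$ is simple.

We use the following standard fact \cite{PS}. Let $V$ be unitary on $\ell^2(\Z)$,
with $V\Pi V^*-\Pi$ Hilbert--Schmidt and the pair $(V\Pi V^*,\Pi)$ of index zero.
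Then there is a unitary $\Gamma(V)$ on $\Fk$, unique up to a phase, which
conjugates each fermion bilinear ${\mathsf a}^*(f){\mathsf a}(g)$ into
${\mathsf a}^*(Vf){\mathsf a}(Vg)$. If $V$ is diagonal so is $\Gamma(V)$, and
$\Gamma(z^N)=z^L$. Put
$$
\UU(w)=\Gamma(KG)\,w^L,\qquad \UU_t(w)=\UU(\lambda^{t-1}w)\cdots\UU(w),
\qquad |w|\leq1 .
$$
These are contractions. For $|w|<1$ they are of trace class and holomorphic in
$w$.

Let $V(z)$ be a measurable unitary which takes each $e_n$ into the range of
$p_n(z)$. By (\ref{center}) the vectors $\Omega_A(z)=\Gamma(V(z))|A\rangle$ are
defined, and they form an orthonormal basis of $\Fk$. By (\ref{basis}),
$\UU(z)\Omega_A(z)$ is a phase times $\Omega_A(\lambda z)$. The one-particle
density matrix of $\Omega_A$ is $\sum_{n\in A}p_n$, and therefore
\begin{equation}\label{mean}
\int\langle\Omega_A,L\Omega_A\rangle=E_0+|A|,\qquad
E_0=\frac12\sum_jj(j+1)h_j<\infty .
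\end{equation}
For $A_0$ this is the integral of
$\sum_{m>0}m\gamma_{mm}+\sum_{m\le0}|m|(1-\gamma_{mm})$. Each added or removed
$p_n$ contributes $\pm n$, by (\ref{center}). Moreover, as a quadratic form,
\begin{equation}\label{off}
\langle\Omega_A,L\Omega_{A'}\rangle=0\qquad\mbox{if } A\ne A',\ |A|=|A'| .
\end{equation}
This is because a bilinear moves at most one particle, and one move changes
$|A|$.

Let $P_j(z)$ project onto the $\Omega_A(z)$ with $|A|=j$, and put
$\Lambda(z)=\sum_j(E_0+j)P_j(z)$. Lemma 1 shows that, for a.e.\ $z$ and every
$R>0$,
\begin{equation}\label{avg}
\bigl\|\UU_t(z)^*\,\UU_t(e^{-y}z)-e^{-R\Lambda(z)}\bigr\|\to0
\qquad\mbox{as } t\to\infty,\ ty\to R .
\end{equation}

\subsection{Analytic dependence on quasi-momentum.}

We show that $P_0(z)$ agrees a.e.\ with a real-analytic function. In this step
$q$ runs over the continued fraction denominators of $\tau\eta/2\pi$, and
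$\sigma_1\geq\sigma_2$ denote the two largest singular values.

\medskip\noindent
{\it (a) Uniform estimates.} For each integer $R\geq1$, uniformly on the circle
$|w|=e^{-1/q}$,
\begin{equation}\label{unif}
\sigma_1(\UU_{Rq}(w))\to e^{-RE_0},\qquad
\sigma_2(\UU_{Rq}(w))\to e^{-R(E_0+1)}\qquad(q\to\infty).
\end{equation}
To see this, fix a small $\varepsilon>0$ and let
$t_\pm=Rq\pm\lceil\varepsilon q\rceil$. Let $Z$ be the set of $z\in\T$ for which
the numbers $\sigma_i(\UU_{t_\pm}(e^{-1/q}z))$ are within $\varepsilon$ of their
limits $e^{-(R\pm\varepsilon)(E_0+i-1)}$. By (\ref{avg}), $Z$ has measure greater
than $1-\varepsilon^2/\pi$ for large $q$.

Take any $w=e^{-1/q}z$. The points $\lambda^sz$, $0\le s<q$, are at angular
distance at least $\pi/q$ from each other. So the arcs of half-length
$\varepsilon/q$ around those with $s\leq\varepsilon q$ are disjoint. Their total
measure is at least $\varepsilon^2/\pi$, and one of them meets $Z$. Hence there
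are integers $s_\pm\in[0,\varepsilon q]$ with $\lambda^{s_-}z$ and, likewise,
$\lambda^{-s_+}z$ within $\varepsilon/q$ of $Z$. Multiplication by contractions
cannot increase singular values, so
$$
\sigma_i(\UU_{t_+}(\lambda^{-s_+}w))\;\le\;\sigma_i(\UU_{Rq}(w))\;\le\;
\sigma_i(\UU_{t_-}(\lambda^{s_-}w)).
$$
Cauchy's estimate gives $\|\UU_t'\|\le2q$ on this circle. Moving the arguments to
$e^{-1/q}Z$ thus changes the outer terms by at most $2\varepsilon$. Letting
$\varepsilon\to0$ proves (\ref{unif}).

\medskip\noindent
{\it (b) A dominant line.} We apply the usual cone argument, as in the avalanche
principle \cite{GS}. Take $R$ large, $\delta=2e^{-R}$, then $q$ large, and $n=Rq$.
By (\ref{unif}), $\UU_n(w)/\sigma_1$ is within $\delta$ of
$|u_+(w)\rangle\langle u_-(w)|$, where $u_\pm$ are its top singular vectors.
Using (\ref{unif}) also for $2R$, we get
$\|\UU_{2n}(w)\|\ge(1-\delta)\|\UU_n(\lambda^nw)\|\,\|\UU_n(w)\|$, whence
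$$
|\langle u_-(\lambda^nw),u_+(w)\rangle|\geq1-4\delta .
$$
So $\UU_n(w)$ maps the cone $|\langle u_-(w),\xi\rangle|\geq\|\xi\|/2$ to within
an angle $O(\delta)$ of $u_+(w)$, well inside the next cone. It contracts
projective distances in the cone by a factor $O(\delta)$. The contraction
principle yields a continuous invariant field of lines. The same argument for the
adjoints yields a continuous invariant field of hyperplanes, with normals within
$O(\delta)$ of $u_-$.

Let $F(w)$ be the idempotent onto the line along the hyperplane. Then
\begin{equation}\label{Fclose}
F(w)=|u_-(w)\rangle\langle u_-(w)|+O(\sqrt\delta).
\end{equation}
The operator $\UU_n(w)$ multiplies norms by at least $(1-O(\delta))\sigma_1$ on
the line, and by at most $O(\delta)\sigma_1$ on the hyperplane.

The splitting is also invariant under a single step. Indeed $\UU$ is injective
and $\UU_n(\lambda w)\UU(w)=\UU(\lambda^nw)\UU_n(w)$. So $\UU$ carries the line
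field to a continuous $\UU_n$-invariant line field with the same mean exponential
growth rate. By unique ergodicity this rate is attained uniformly. Write a unit
vector of the new line as the image of a vector from the remote past. The smaller
rate on the hyperplane shows that its hyperplane component is zero. The adjoints
are treated in the same way, so $\UU(w)F(w)=F(\lambda w)\UU(w)$.

\medskip\noindent
{\it (c) Counting zeros.} Carry out (b) for all large $R=l$, with denominators
$q_{l+1}\geq2q_l$. Call $F_l$ the resulting idempotent on the circle
$\T_l=\{|w|=e^{-1/q_l}\}$. If the $q_l$ are chosen large enough, (\ref{avg}) and
(\ref{Fclose}) give
\begin{equation}\label{bdry}
F_l(e^{-1/q_l}z)\to P_0(z)\quad\mbox{boundedly and in measure, in trace norm.}
\end{equation}

A complex line bundle over a circle is trivial. So the range of $F_l$ is spanned
by a continuous unit vector $\phi_l(w)$, and
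$\UU(w)\phi_l(w)=\chi_l(w)\phi_l(\lambda w)$ with $\chi_l$ continuous and nonzero.
Let $d_l\in\Z$ be the winding number of $\chi_l$. By (b) and (\ref{unif}),
\begin{equation}\label{lyap}
-\frac{E_0+1}{q_l}\;\leq\;\int_{\T_l}\log|\chi_l|\;\leq\;0 .
\end{equation}

Let $t\to\infty$ along a sequence with $\lambda^t\to1$. Then
\begin{equation}\label{quot}
\UU_t(w)\Big/\prod_{s<t}\chi_l(\lambda^sw)\;\to\;F_l(w)
\end{equation}
in trace norm, uniformly on $\T_l$. On the line this follows from
$\phi_l(\lambda^tw)\to\phi_l(w)$. On the hyperplane the quotient is exponentially
small in norm, and also in trace norm because the last factor of $\UU_t$ is of
trace class.

The function $f_t=\tr\UU_t$ is holomorphic in the unit disc. By (\ref{quot}) and
the argument principle, it has exactly $td_l$ zeros inside $\T_l$ when $t$ is
large. So $d_l$ is nondecreasing. Jensen's formula between $\T_l$ and $\T_{l+1}$,
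divided by $t$, gives in the limit
$$
d_l\Bigl(\frac1{q_l}-\frac1{q_{l+1}}\Bigr)\le
\int\log|\chi_{l+1}|-\int\log|\chi_l|\le\frac{E_0+1}{q_l}.
$$
Thus $d_l\leq2(E_0+1)$, and the integers $d_l$ are constant from some $l_0$ on.

Fix $l>l_0$. For large $t$ in our sequence, $f_t$ has no zeros in the closed
annulus between $\T_{l_0}$ and $\T_l$. There $\UU_t/f_t$ is holomorphic. It
converges uniformly on the boundary by (\ref{quot}), hence throughout the annulus
by the maximum principle. As $l$ is arbitrary, the $F_l$ with $l>l_0$ are
restrictions of one trace class valued function, holomorphic in
$e^{-1/q_{l_0}}<|w|<1$.

By (\ref{bdry}), its Laurent coefficients are the Fourier coefficients of $P_0$.
Those of negative index therefore decay exponentially. Since $P_0$ is
self-adjoint, so do those of positive index. Hence $P_0$ is analytic.

The one-particle density matrix $\gamma(z)$ is a bounded linear function of
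$P_0(z)$. By (\ref{basis}), $p_0(z)=\gamma(z)-S^{-1}\gamma(\mu^{-1}z)S$. After a
change on a null set, $p_0$ thus extends to a holomorphic function with values in
bounded operators, on a neighbourhood of an annulus $e^{-a}\le|w|\le e^a$, $a>0$.

\subsection{Momentum tails.}

For a matrix $X$ let $X^{[\zeta]}$ have entries $\zeta^{m-n}X_{mn}$. Its norm
depends only on $|\zeta|$, and
$\|(K^{\pm1})^{[\zeta]}\|\le\exp(|\kappa|(|\zeta|+|\zeta|^{-1}))$. The invariance
of $p_0$ reads $p_0(w)^{[w]}=G^{-1}K^{-1}p_0(\lambda w)KG$ on $\T$. This identity
continues entrywise to the annulus, and implies
$$
p_0(w)^{[w\zeta]}=G^{-1}(K^{-1})^{[\zeta]}\,p_0(\lambda w)^{[\zeta]}\,K^{[\zeta]}G .
$$
It can equally be solved for $p_0(\lambda w)^{[\zeta]}$. All matrix sums converge
absolutely, because the entries of $K^{\pm1}$ decay faster than exponentially.

Let $M_j^\pm$ be the supremum of $\|p_0(w)^{[e^{aj}]}\|$ over $|w|=e^{\pm a}$.
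Then $M_0^\pm<\infty$, and $M^\pm_{j\pm1}$ and $M^\pm_j$ differ by at most a
factor $\exp(4|\kappa|e^{a|j|})$. So $M_j^\pm\le C\exp(Ce^{a|j|})$ for all
$j\in\Z$. The maximum principle, applied to each entry, gives
$$
|p_0(z)_{mn}|\le C\exp\bigl(Ce^{aj}-aj|m-n|\bigr),\qquad z\in\T,\ j\geq0 .
$$
Taking $e^{aj}$ comparable to $|m-n|$ bounds this by $C^{1+|m-n|}/|m-n|!$.

By compactness there is $n_0$ such that
$\sum_{|n|\le n_0}p_0(z)_{nn}\geq1/2$ for all $z$. A unit vector $\varphi$ in the
range of $p_0(z)$ then has $|\varphi_m|^2\le2\sum_{|n|\le n_0}|p_0(z)_{mn}|^2$. So
$|\varphi_m|\le CH^{|m|}/|m|!$, with constants $C,H$ independent of $z$. Since
$U_t(z)=\sum_np_n(\lambda^tz)U_t(z)p_n(z)$, we find for $m\geq0$
\begin{equation}\label{tail}
|\langle e_m,U_t(z)e_0\rangle|\le
C\sum_n\frac{H^{|m-n|+|n|}}{|m-n|!\,|n|!}\le C\,\frac{(2H)^m}{m!},
\end{equation}
for all $t$ and all $z\in\T$. Define
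$$
\ty f=\limsup_{m\to+\infty}\,(m!\,|f_m|)^{1/m}.
$$
By (\ref{tail}), $\ty U_t(z)e_0\le2H$ for all $t$ and $z$. By Lemma 2, for each
$t$ there is a $z$ with $\ty U_t(z)e_0\ge|\kappa|\sqrt t$. As $\kappa\neq0$, this
is a contradiction. $\Box$

\subsection{The lemmas.}

{\bf Lemma 1.} {\it In the setting of Sect.~5.2, (\ref{avg}) holds for a.e.\ $z$
and every $R>0$.}

\smallskip\noindent
{\it Proof.} Let $Q^M$ be the finite rank projection onto $L\le M$, let
$L^M=LQ^M$, and let $P_{>J}=\sum_{j>J}P_j$. For an operator $X$ on $\Fk$ write
$X_i=\UU_i(z)^*X\UU_i(z)$. By (\ref{mean}) and dominated convergence,
\begin{align*}
\varepsilon_j(M)&=\int\tr P_j(L-L^M)\to0\qquad(M\to\infty),\\
\varepsilon'(M,J)&=\int\tr Q^MP_{>J}\to0\qquad(J\to\infty).
\end{align*}
The averages $t^{-1}\sum_{i<t}L_i^M$ converge a.e., in Hilbert--Schmidt norm, to
an invariant function $\bar L^M(z)$. This follows from the mean ergodic theorem
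and the scalar maximal inequality. We claim that
\begin{equation}\label{Lbar}
\|P_j\bar L^M-(E_0+j)P_j\|\le\varepsilon_j(M).
\end{equation}
For the block $P_j\bar L^MP_j$ this follows from (\ref{mean}), (\ref{off}) and
Birkhoff's theorem. It remains to show that the other blocks vanish.

Each component $X=g(z)|\Omega_A\rangle\langle\Omega_{A'}|$ of $\bar L^M$ is
invariant, so $|g|$ is constant. Identity (\ref{vir}) holds for $\UU$ and $L$ with
the same proof. Take $Y=X$ in it and divide by $b$. In the eigenbasis of $L$, the
factors $(e^{ib(j-j')}-1)/b$ are bounded by $j+j'$. By (\ref{mean}), $X$ is square
integrable with this weight, and $X_b\to X$ in the weighted norm. The limit
$b\to0$ gives $|g|^2(|A|-|A'|)=0$, which proves (\ref{Lbar}).

Fix $z$ at which these countably many ergodic averages converge. For a unit
vector $\xi$ put $\xi_i=\UU_i(z)^*\UU_i(e^{-y}z)\xi$ and $B_i=1-e^{-yL_i}$. All
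terms $o(1)$ below are uniform in $\xi$ and in times up to $t$. We have
\begin{equation}\label{diss}
\xi_{i+1}=\xi_i-B_i\xi_i,\qquad 0\le B_i\le yL_i,\qquad
\sum_i\langle\xi_i,B_i\xi_i\rangle\le1 ,
\end{equation}
the last because $\langle\xi_i,B_i\xi_i\rangle\le\|\xi_i\|^2-\|\xi_{i+1}\|^2$. By
the Cauchy--Schwarz inequality and Birkhoff's theorem,
\begin{equation}\label{equi}
\|P_j(\xi_{s'}-\xi_s)\|^2\le y\sum_{s\le i<s'}\tr P_jL_i\le C_j\,y(s'-s)+o(1).
\end{equation}

In the sum $\sum_{i<s}P_jB_i\xi_i$ we substitute, with $J\geq j$,
$$
B_i=B_i(1-Q_i^M)+yL_i^MP_{>J}+yL_i^M(1-P_{>J})+O(y^2M^2).
$$
As in (\ref{equi}), the first term contributes at most
$(R\varepsilon_j(M))^{1/2}+o(1)$. The second contributes at most
$RM\varepsilon'(M,J)^{1/2}+o(1)$, and the last $o(1)$.

In the third term $L^M_i$ may be replaced by $\bar L^M$ with error $o(1)$. To see
this, cut $[0,t]$ into a large fixed number of equal intervals. On each of them
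$(1-P_{>J})\xi_i$ is nearly constant by (\ref{equi}), and the average of $L_i^M$
tends to $\bar L^M$.

Now use (\ref{Lbar}), and let $J\to\infty$ and then $M\to\infty$. We obtain
$$
P_j\xi_s=P_j\xi-(E_0+j)\,y\sum_{i<s}P_j\xi_i+o(1),
$$
and Gronwall's inequality gives
\begin{equation}\label{comp}
P_j\xi_s=e^{-ys(E_0+j)}P_j\xi+o(1).
\end{equation}

It remains to control large $j$. We have
$$
\|P_{>J}\xi_i\|^2\le2\|(1-Q_i^M)\xi_i\|^2+2\tr Q_i^MP_{>J},\qquad
\|(1-Q_i^M)\xi_i\|^2\le\frac{\langle\xi_i,B_i\xi_i\rangle}{1-e^{-yM}} .
$$
By (\ref{diss}), the average of $\|P_{>J}\xi_i\|^2$ over $i<t$ is at most
$2/(RM)+2\varepsilon'(M,J)+o(1)$. The norms $\|\xi_i\|$ decrease. Averaging over
$(1-\delta)t\le i<t$ and using (\ref{comp}) therefore gives
$$
\|\xi_t\|^2\le\|e^{-(1-\delta)R\Lambda}\xi\|^2+
\frac2\delta\Bigl(\frac1{RM}+\varepsilon'(M,J)\Bigr)+o(1).
$$
Let $J\to\infty$, $M\to\infty$ and $\delta\to0$, in this order. Then
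$\|\xi_t\|\le\|e^{-R\Lambda}\xi\|+o(1)$. Together with (\ref{comp}), this gives
$\|P_{>J}\xi_t\|^2\le e^{-2RJ}+o(1)$ for each $J$. Hence
$\xi_t=e^{-R\Lambda}\xi+o(1)$. $\Box$

\medskip\noindent
{\bf Lemma 2.} {\it Let $\kappa\neq0$. For every $t\ge1$ there is $z\in\T$ such
that $\ty U_t(z)e_0\geq|\kappa|\sqrt t$.}

\smallskip\noindent
{\it Proof.} Write $\psi_t=U_t(z)e_0$, and identify a vector $f$ with the function
$f(u)=\sum_nf_nu^n$. Then $K$ is multiplication by $e^{\kappa(u+1/u)}$. All vectors
below are holomorphic for $u\neq0$. The number $\ty f$ is the exponential type of
$f$ at infinity. It is finite, and diagonal unitaries preserve it.

\smallskip\noindent
{\it Case I: $\tau=2\pi l/q$ with $l,q$ coprime.} The sequence
$e^{-i\tau n^2/2}$ is multiplied by $(-1)^{lq}$ when $n$ increases by $q$. So it
equals $\sum_\omega g_\omega\omega^n$, where $\omega$ runs over the $q$-th roots of
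$(-1)^{lq}$. The Gauss sums $g_\omega$ have modulus $q^{-1/2}$. Thus
$(Gf)(u)=\sum g_\omega f(\omega u)$, and
$$
\psi_t(u)=\sum_{\omega_1,\dots,\omega_{t-1}}g_{\omega_1}\cdots g_{\omega_{t-1}}\,
e^{\kappa(su+\bar s/u)},\qquad s=\sum_{i=0}^{t-1}x_i ,
$$
where $x_0=1$ and $x_i=x_{i-1}\omega_i\lambda^{t-i}z$.

At fixed $z$, the $x_i$ with $i\geq1$ range independently over the vertices of
regular $q$-gons. Let $s_*$ be a value of $s$ of largest modulus. It is an extreme
point of the convex hull of the sums, so it comes from only one choice of the
$x_i$. That term dominates along the ray $\kappa s_*u>0$, and
$\ty\psi_t=|\kappa s_*|$.

At fixed $\omega_i$, on the other hand, $s$ is a polynomial in $z$ with $t$
coefficients of modulus one. By Parseval's identity, $|s|\geq\sqrt t$ for some
$z\in\T$.

\smallskip\noindent
{\it Case II: $\tau/2\pi$ irrational.} Here $z$ is arbitrary. The Borel transform
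$\sum_{n\geq0}n!f_n\zeta^{-n-1}$ has circle of convergence $|\zeta|=\ty f$. Suppose
that $\ty f>0$ and that, for one choice of sign,
\begin{equation}\label{lens}
(\ty K^{\pm1}f)^2<(\ty f)^2+|\kappa|^2 .
\end{equation}
We claim that the singularities on this circle then lie in an arc shorter than
$\pi$.

Indeed $|f(u)|\le C_\varepsilon\exp\bigl(\mp\Re(\kappa u)+(\ty K^{\pm1}f+
\varepsilon)|u|\bigr)$ for $|u|\geq1$, and the negative powers in $f$ have a
bounded sum there. By P\'olya's theorem on the indicator diagram
\cite[Ch.~5]{Boas}, the Borel transform is holomorphic outside the convex hull of
$0$ and the disc $|\zeta\pm\kappa|\le\ty K^{\pm1}f$. So a singular point on the
circle is a positive multiple of a point $\zeta'$ of that disc with
$|\zeta'|\ge\ty f$. By (\ref{lens}), $|\zeta'\pm\kappa|^2<|\zeta'|^2+|\kappa|^2$,
that is, $\pm\Re(\zeta'\bar\kappa)<0$. The singular set is closed and lies in an
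open half circle, which proves the claim.

Put $T_t=\ty\psi_t$, so that $T_0=0$ and $T_1=|\kappa|$. Assume that
$T_t^2\ge T_{t-1}^2+|\kappa|^2$. Then $f=\psi_t$ satisfies (\ref{lens}) with the
lower sign. If $T_{t+1}^2<T_t^2+|\kappa|^2$, then
$\tilde f=G(\lambda^tz)^Nf$ satisfies it with the upper sign. The sequences
$a_n=n!f_n/T_t^n$ and $b_n=n!\tilde f_n/T_t^n$ would then contradict Lemma 3. So
$T_{t+1}^2\ge T_t^2+|\kappa|^2$, and $T_t^2\geq t|\kappa|^2$ by induction. $\Box$

\medskip\noindent
{\bf Lemma 3.} {\it Let $\tau/2\pi$ be irrational, $|z|=1$,
$\limsup|a_n|^{1/n}=1$ and $b_n=e^{-i\tau n^2/2}z^na_n$. Then for at least one of
the series $\sum_{n\geq0}a_nw^n$ and $\sum_{n\geq0}b_nw^n$, the singularities on the
unit circle are not contained in any arc shorter than $\pi$.}

\smallskip\noindent
{\it Proof.} Suppose the contrary. Rotating the two variables only changes $z$, so
we may assume that both arcs lie in $|\arg w|<\alpha<\pi/2$. For some $\delta>0$,
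both series continue to a neighbourhood of
$\{|w|\le e^\delta,\ \alpha\le|\arg w|\le\pi\}$.

In Cauchy's formula for $a_n$, push the part of the contour with
$|\arg w|\ge\alpha$ out to $|w|=e^\delta$. It contributes $O(e^{-\delta n})$. The
rest of the contour lies in $|\arg w|\le\alpha$. Replacing $w^{-n-1}$ by
$w^{-s-1}$ there defines an entire function $a(s)$, with
$$
a_n=a(n)+O(e^{-\delta n}),\qquad |a(s)|\le Ce^{C|\Re s|+\alpha|\Im s|}.
$$
Define $b(s)$ in the same way.

By irrationality there is $j\ge1$ with $\tau j\equiv\vartheta$ mod $2\pi$ and
$0<\vartheta<\pi-2\alpha$. We have $b_{n+j}a_n=c\,e^{-i\vartheta n}a_{n+j}b_n$,
with $c=e^{-i\tau j^2/2}z^j$. So the entire function
$$
\Phi(s)=b(s+j)\,a(s)-c\,e^{-i\vartheta s}\,a(s+j)\,b(s)
$$
is $O(e^{-\delta n/2})$ at the positive integers. Its type along the imaginary
axis is at most $2\alpha+\vartheta<\pi$.

Cartwright's theorem \cite[Thm.~10.2.1]{Boas} concerns functions of exponential
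type in $\Re s\geq0$ whose type along the imaginary axis is less than $\pi$. If
such a function is bounded on the positive integers, it is bounded on the positive
axis. Apply this to $e^{\delta s/2}\Phi(s)$. By continuity of the indicator
function, there is a disc $\Delta$ centered at $1$ on which
\begin{equation}\label{small}
\limsup_{n\to\infty}\,n^{-1}\log|\Phi(ns)|\le-\delta/4 .
\end{equation}

Let $n\to\infty$ along a sequence with $|a_n|^{1/n}=|b_n|^{1/n}\to1$. The
subharmonic functions $n^{-1}\log|a(ns)|$ and $n^{-1}\log|b(ns)|$ are locally
uniformly bounded above, and tend to $0$ at $s=1$. By the compactness theorem for
subharmonic functions \cite[Thm.~4.1.9]{Hor}, along a subsequence they converge in
$L^1_{\rm loc}$ to subharmonic functions $u_a,u_b$ with $u_a(1),u_b(1)\geq0$. Their
translates by $j/n$ have the same limits. Along a further subsequence all four
converge almost everywhere.

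At almost every $s$, the two terms of $\Phi(ns)$ then have the exponential rates
$u_a+u_b$ and $u_a+u_b+\vartheta\,\Im s$. These are finite and different, so the
terms cannot cancel. By (\ref{small}), $u_a+u_b\le-\delta/4$ a.e.\ in $\Delta$. The
sub-mean value inequality gives $u_a(1)+u_b(1)\le-\delta/4$, a contradiction.
$\Box$

\begin{thebibliography}{99}

\bibitem{KR} S. Fishman, D.R. Grempel and R.E. Prange, Phys. Rev. Lett.
{\bf 49}, 509 (1982); for a review see F.M. Izrailev, Phys. Rep. {\bf 196}, 299
(1990).

\bibitem{Bou} J. Bourgain, Ann. of Math. {\bf 156}, 249 (2002).

\bibitem{SW} Y. Shi and L. Wen, arXiv:2611.18320.

\bibitem{res} F.M. Izrailev and D.L. Shepelyansky, Sov. Phys. Dokl. {\bf 24}, 996
(1979); G. Casati and I. Guarneri, Comm. Math. Phys. {\bf 95}, 121 (1984);
S. De Bi\`evre and G. Forni, arXiv:chao-dyn/9801003.

\bibitem{exp} M.K. Oberthaler, R.M. Godun, M.B. d'Arcy, G.S. Summy and K. Burnett,
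Phys. Rev. Lett. {\bf 83}, 4447 (1999); S. Schlunk et al., arXiv:physics/0212015.

\bibitem{FGR} S. Fishman, I. Guarneri and L. Rebuzzini, J. Stat. Phys. {\bf 110},
911 (2003), arXiv:nlin/0202047.

\bibitem{GR} I. Guarneri and L. Rebuzzini, arXiv:0805.2040; L. Rebuzzini,
I. Guarneri and R. Artuso, arXiv:0811.1156.

\bibitem{SFGR} M. Sheinman, S. Fishman, I. Guarneri and L. Rebuzzini,
arXiv:quant-ph/0512072.

\bibitem{DR} I. Dana and V. Roitberg, arXiv:0706.3993; R. Dubertrand, I. Guarneri
and S. Wimberger, arXiv:1201.1418.

\bibitem{Kri} R. Krikorian, Ann. of Math. {\bf 154}, 269 (2001); K. Fr\c{a}czek,
Israel J. Math. {\bf 139}, 293 (2004).

\bibitem{AJS} A. Avila, Acta Math. {\bf 215}, 1 (2015); A. Avila, S. Jitomirskaya
and C. Sadel, J. Eur. Math. Soc. {\bf 16}, 1915 (2014).

\bibitem{HPZ} X. Hou, Y. Pan and Q. Zhou, arXiv:2311.17537; see also
N. Karaliolios, arXiv:1505.04562.

\bibitem{AK} A. Avila and R. Krikorian, Invent. Math. {\bf 202}, 271 (2015).

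\bibitem{ASS} J. Avron, R. Seiler and B. Simon, J. Funct. Anal. {\bf 120}, 220
(1994).

\bibitem{PS} A. Pressley and G. Segal, {\it Loop Groups} (Oxford University Press,
1986), Ch.~10.

\bibitem{GS} M. Goldstein and W. Schlag, Ann. of Math. {\bf 154}, 155 (2001).

\bibitem{Boas} R.P. Boas, {\it Entire Functions} (Academic Press, New York, 1954).

\bibitem{Hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators I} (Springer, Berlin, 1983).

\end{thebibliography}
\end{document}
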